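\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Ext}{\mathcal O}
\newcommand{\Dia}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Rf}{\mathcal R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Null form wave equations outside of convex obstacles]
{A physical space proof of global existence for null form wave equations
outside of convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give a short proof of the theorem of Keel, Smith and Sogge \cite{KSS} on
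global $H^2$ solutions of null form wave equations in the exterior of a convex
body. Throughout, $\K\subset\R^3$ is compact, smoothly bounded and strictly
convex, in the sense that the principal curvatures of $\partial\K$ are
positive. We put $\Ext=\R^3\setminus\K$.

With $\partial_0=\partial_t$, the null forms are
\begin{equation}\label{forms}
\begin{aligned}
Q_0(dv,dw)&=\partial_tv\,\partial_tw-\nabla v\cdot\nabla w,\\
Q_{jk}(dv,dw)&=\partial_jv\,\partial_kw-\partial_kv\,\partial_jw,
\qquad 0\le j<k\le3.
\end{aligned}
\end{equation}
The problem is to solve, for $u=(u^1,\dots,u^N)$,
\begin{equation}\label{eq}
\begin{cases}
\Box u=Q(du,du),\quad (t,x)\in\R_+\times\Ext,\\
u(t,\cdot)|_{\partial\K}=0,\\
u(0,\cdot)=f,\quad\partial_tu(0,\cdot)=g.
\end{cases}
\end{equation}
Here $\Box=\partial_t^2-\Delta$, and each component of $Q$ is a constant linear
combination of the forms \eqref{forms} applied to pairs of components of $u$.

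We write $D=(\partial_t,\nabla)$, and $D^{\le k}u$ for the list of all
derivatives of order at most $k$. The data are measured in the norms
\[
\|f\|_{H^{m,j}}^2=\sum_{|\alpha|\le m}\int(1+|x|^2)^{|\alpha|+j}
|\partial_x^\alpha f|^2\,dx.
\]
A subscript $D$, as in $H^{m,j}_D$ or $H^m_D$, indicates functions on $\Ext$
that vanish on $\partial\K$.

\begin{theorem}[Keel--Smith--Sogge]\label{main}
There is an $\varepsilon_0>0$ with the following property. If $f\in H^{2,1}_D$,
$g\in H^{1,2}_D$ and $\|f\|_{H^{2,1}}+\|g\|_{H^{1,2}}<\varepsilon_0$, then
\eqref{eq} has exactly one global solution such that
\begin{equation}\label{class}
\sup_{0<t<\tau}\|D^{\le2}u(t,\cdot)\|_{L^2(\Ext)}
+\|Q(du,du)\|_{H^1([0,\tau]\times\Ext)}<\infty\quad\text{for all }\tau>0.
\end{equation}
This solution satisfies
\begin{equation}\label{decay}
|u(t,x)|\le C(1+t)^{-1}.
\end{equation}
\end{theorem}

For smooth data the equation formally determines the functions
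$f_k=\partial_t^ku(0,\cdot)$, beginning with $f_0=f$ and $f_1=g$. The data are
\emph{compatible to infinite order} if every $f_k$ vanishes on $\partial\K$.

\begin{theorem}[Keel--Smith--Sogge]\label{smooth}
Suppose in addition that $f,g\in C^\infty(\overline\Ext)$ are compatible to
infinite order. If $\varepsilon_0$ is small enough, \eqref{eq} has exactly one
solution in $C^\infty([0,\infty)\times\overline\Ext)$, and \eqref{decay} holds
for it.
\end{theorem}

Without an obstacle, global existence under the null condition is due to
Christodoulou \cite{C} and Klainerman \cite{K}. After \cite{KSS}, exterior
problems were solved for quasilinear equations and more general obstacles, by
arguments that became progressively simpler; see \cite{KSS2}, \cite{MS},
\cite{KK}, \cite{LNS} and \cite{FM}. Those arguments commute many vector fields
through the equation, and so they do not apply to $H^2$ data. We know of no
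earlier proof of Theorem \ref{main} other than the original one.

That proof depends on four results from the theory of Fourier integral
operators. Two are the null form and Strichartz estimates for variable
coefficients. The other two are the corresponding estimates outside a convex
obstacle, which rest on the Melrose--Taylor parametrix. We shall assume none of
the four, and we make no dyadic decomposition in frequency or in space. Beyond
textbook facts about Sobolev spaces, linear equations and Penrose's conformal
map, we quote only the classical decay of local energy.

\begin{theorem}[Lax--Morawetz--Phillips \cite{LMP}]\label{LMP}
Let $\Box u=0$ in $\R_+\times\Ext$ and $u|_{\partial\K}=0$, with data in
$H^1_D\times L^2$ supported in $|x|\le A$. Then, with $c>0$ and $C$ depending
on $A$ and $\K$,
\[
\|D^{\le1}u(t,\cdot)\|_{L^2(\Ext\cap\{|x|<A\})}\le Ce^{-ct}\|Du(0,\cdot)\|_{L^2}.
\]
\end{theorem}

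In particular we must prove the local null form estimates. By a
\emph{Dirichlet solution} on a compact interval $I=[a,a']$ we mean the finite
energy solution $w$ of the Dirichlet problem with data in $H^1_D\times L^2$ at
$t=a$ and with $\Box w\in L^1L^2(I\times\Ext)$. Let $X(I)$ consist of those
Dirichlet solutions whose data lie in $H^2_D\times H^1_D$ and for which
\[
\|u\|_I=\|Du(a,\cdot)\|_{H^1(\Ext)}+\|\Box u\|_{H^1(I\times\Ext)}<\infty.
\]
Let $\N(du,dw)$ be the sum of the absolute values of the seven forms
\eqref{forms}.

\begin{theorem}[Smith--Sogge \cite{SS}]\label{local}
If $u,v\in X(I)$ and $w$ is a Dirichlet solution, then, with $C$ depending on
the length of $I$,
\begin{align}
\sup_{t\in I}\|D^{\le1}Du(t,\cdot)\|_{L^2}&\le C\|u\|_I,\label{loc0}\\
\|\N(du,dw)\|_{L^2(I\times\Ext)}&\le C\|u\|_I
\bigl(\|Dw(a,\cdot)\|_{L^2}+\|\Box w\|_{L^1L^2}\bigr),\label{loc1}\\
\|Q(du,dv)\|_{H^1(I\times\Ext)}&\le C\|u\|_I\|v\|_I.\label{loc2}
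\end{align}
\end{theorem}

Our proof of this theorem is the main new point. Kirchhoff's formula writes
$du(t,x)$, to leading order, as a superposition of null covectors. The null form
of such a covector with $dw$ is controlled by the energy flux of $w$ through a
light cone. With an obstacle the formula also contains an integral over
$\partial\K$, and the $L^2(\partial\K)$ norm of its kernel $|x-y|^{-1}$ blows up
as $x$ approaches $\partial\K$. We cancel this term with a reflected wave that
has the correct phase but only a crude amplitude. The errors are harmless if
the direction of $dw(t,x)$ is kept away from the rays that strike $\K$. By
convexity, this can be arranged by choosing at each point between the past and
the future light cone.

The boundaryless case of Theorem \ref{local} is due to Klainerman and Machedon
\cite{KM}, and physical space proofs for frequency localized waves are in
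\cite{KRT} and \cite{WZ}. The idea of expanding one factor in simple waves and
estimating the other by its flux is known from \cite{KR1} and \cite{KRS}, where
plane waves are used. Kirchhoff's formula with a general phase goes back to
Sobolev; see \cite{KR2}.

To pass from local to global estimates we keep the plan of \cite{KSS}, which
combines Christodoulou's conformal method, a weight vanishing to second order at
timelike infinity, Theorem \ref{LMP} and Huygens' principle. We take the weight
to be a decreasing function of the conformal time alone. Duhamel's formula then
reduces the weighted estimates to unweighted ones for free waves, and the lower
order terms and \eqref{decay} follow from Sobolev's and Agmon's inequalities.

Section 2 sets up the conformal map and states the main estimate. Section 3
proves Theorem \ref{local}. The main estimate is proved near the obstacle in
Section 4 and away from it in Section 5, and the last two sections deduce
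Theorems \ref{main} and \ref{smooth}. After a dilation we may assume that
$\K\subset\{|x|<1\}$. In Sections 2--5 functions are real scalars and $Q$ is
one of the forms \eqref{forms}.

\section{The Conformal Map and the Main Estimate}

Let $\E=\R\times S^3$, with points $(T,X_0,\dots,X_3)$ and $X_0=\cos R$,
$0\le R\le\pi$. Denote by $\langle\cdot,\cdot\rangle$ and $\Box_\E$ the cometric
and the wave operator of $dT^2-dX^2$. Lengths are taken in the metric
$dT^2+dX^2$. The letter $\Gamma$ stands for any of the Killing fields
$\partial_T$ and $X_j\partial_{X_k}-X_k\partial_{X_j}$, so that
$|dU|^2=\sum|\Gamma U|^2$. Put
\[
\delta=\pi-T,\qquad\Omega=\cos T+X_0,\qquad
(Y_0,\dots,Y_3)=(\sin T,X_1,X_2,X_3).
\]
Penrose's map $(t,x)=Y/\Omega$ identifies $\Dia=\{T\ge0,\ R<\delta\}$ with
$[0,\infty)\times\R^3$. We use the following standard facts (see \cite{C} and
the appendix of \cite{H}). One has $dT^2-dX^2=\Omega^2(dt^2-dx^2)$, so the
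volume element of $\E$ is $\Omega^4\,dt\,dx$, and
\begin{equation}\label{Omega}
\begin{gathered}
\Omega=2\bigl(1+(t+|x|)^2\bigr)^{-1/2}\bigl(1+(t-|x|)^2\bigr)^{-1/2},\\
\delta=\arccot(t+|x|)+\arccot(t-|x|).
\end{gathered}
\end{equation}
If $u$ has data $(f,g)$ on $\R^3$, then $U=\Omega^{-1}u$ satisfies
\begin{equation}\label{conf}
\begin{gathered}
(\Box_\E+1)U=\Omega^{-3}\Box u,\\
\|U(0)\|_{H^2(S^3)}+\|\partial_TU(0)\|_{H^1(S^3)}
\lesssim\|f\|_{H^{2,1}}+\|g\|_{H^{1,2}}.
\end{gathered}
\end{equation}

For $F$ on $\R_+\times\Ext$ define
\[
\|F\|_*^2=\int_{\R_+\times\Ext}\bigl(|G|^2+\delta^4|dG|^2\bigr)\,
\Omega^4\,dt\,dx,\qquad G=\Omega^{-3}F.
\]
For a Dirichlet solution $u$ with data $(f,g)\in H^{2,1}_D\times H^{1,2}_D$ set
\[
\tn u=\|f\|_{H^{2,1}}+\|g\|_{H^{1,2}}+\|\Box u\|_*.
\]

\begin{theorem}\label{est}
For Dirichlet solutions $u,v$ on $\R_+\times\Ext$ with such data,
\[
\|Q(du,dv)\|_*\le C\tn u\,\tn v,\qquad(1+t)|u(t,x)|\le C\tn u.
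\]
\end{theorem}

Let us compare $\|\cdot\|_*$ with Euclidean norms. The Minkowski gradient of
the coordinate $Y_j/\Omega$ is $\pm\partial_j$, and hence
\begin{equation}\label{push}
\pm\partial_jU=\Omega\langle dY_j,dU\rangle-Y_j\langle d\Omega,dU\rangle,
\qquad0\le j\le3.
\end{equation}
On $\Dia$ we have
\begin{equation}\label{orders}
\Omega=\cos R-\cos\delta\le\delta^2/2,\qquad|Y|+|d\Omega|\lesssim\delta.
\end{equation}
Thus $|DU|\lesssim\delta^2|dU|$. By \eqref{Omega}, $|D\Omega|\lesssim\Omega$ and
$1+t+|x|\lesssim\Omega^{-1}$, so
\begin{equation}\label{compare}
\|(1+t+|x|)D^{\le1}F\|_{L^2(dt\,dx)}\lesssim
\|\Omega^{-1}D^{\le1}F\|_{L^2(dt\,dx)}\lesssim\|F\|_*.
\end{equation}
Where $|x|\le3$ we have $\Omega\approx\delta^2\approx(1+t)^{-2}$. There the
differential of $(t,x)\mapsto(T,X)$ has norm $O(\Omega)$ and determinant
$\Omega^4$, so $|DU|\approx\Omega|dU|$. Consequently, on any subset of
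$\{|x|\le3\}$,
\begin{equation}\label{tube}
\|F\|_*\approx\|(1+t)^2D^{\le1}F\|_{L^2(dt\,dx)},
\end{equation}
and
\begin{equation}\label{cell}
\{t\ge0,\ |t-j|\le1,\ |x|\le3\}\ \text{ has diameter }O((1+j)^{-2})
\text{ in }\E.
\end{equation}

We also need the transformed null form
$\cQ(U,V)=\Omega^{-3}Q(d(\Omega U),d(\Omega V))$. Its smoothness was found in
\cite{C} and its order of vanishing in \cite{KSS}; one computation gives both.
Let
\begin{align*}
\N_\E(dU,dV)&=|\langle dU,dV\rangle|+|dU\wedge dV|,\\
\B(U,V)&=\delta^2\N_\E(dU,dV)+\delta|U||dV|+\delta|dU||V|+|U||V|.
\end{align*}

\begin{lemma}\label{transform}
On $\Dia$,
\[
|\cQ(U,V)|+\delta^2|\Gamma\cQ(U,V)|\lesssim
\B(U,V)+\delta^2\B(U,\Gamma V)+\delta^2\B(V,\Gamma U).
\]
\end{lemma}

\begin{proof}
Since $\langle dX_j,dX_k\rangle=X_jX_k-\delta_{jk}$, we have
$\langle d\Omega,d\Omega\rangle=\Omega(X_0-\cos T)$. For $Q=Q_0$ this gives
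\[
\cQ=\Omega\langle dU,dV\rangle+U\langle d\Omega,dV\rangle
+V\langle d\Omega,dU\rangle+(X_0-\cos T)UV.
\]
With \eqref{push} it also gives
$\pm\partial_j(\Omega U)=\Omega(\Omega A_jU-Y_jLU)$, where
\[
A_jU=\langle dY_j,dU\rangle-\delta_{0j}Y_0U,\qquad
LU=\langle d\Omega,dU\rangle-U\cos T.
\]
So for $Q=Q_{jk}$, writing $A\wedge L$ for $AU\,LV-LU\,AV$,
\[
\pm\cQ=\Omega\,A_j\wedge A_k-Y_k\,A_j\wedge L+Y_j\,A_k\wedge L.
\]
In both cases the coefficients are smooth on $\E$, and the part involving both
$dU$ and $dV$ is a multiple of $\langle dU,dV\rangle$ or is antisymmetric. By
\eqref{orders}, $|\cQ|\lesssim\B$. As $\Gamma$ is a Killing field,
$\Gamma\cQ(U,V)-\cQ(\Gamma U,V)-\cQ(U,\Gamma V)$ has the same structure, with
bounded coefficients. It is therefore $O(\delta^{-2}\B(U,V))$.
\end{proof}

\section{Null Form Estimates by Reflection: Proof of Theorem \ref{local}}

Call a Dirichlet solution of $\Box v=0$ a \emph{wave}, and put
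$E_k(v)=\|Dv(0,\cdot)\|_{H^{k-1}}$. When $E_2$ appears, the data are understood
to lie in $H^2_D\times H^1_D$. Conservation of energy for $v$ and $v_t$ and the
elliptic estimate $\|\nabla^2v\|_{L^2}\lesssim\|\Delta v\|_{L^2}+\|\nabla v\|_{L^2}$
give
\begin{equation}\label{energy}
\|D^{\le1}Dv(t,\cdot)\|_{L^2}\lesssim E_2(v),\qquad t\in\R.
\end{equation}

\begin{proposition}\label{hom}
If $u$ and $v$ are waves, then, with norms over $[0,1]\times\Ext$,
\[
\|\N(du,dv)\|_{L^2}\lesssim E_2(u)E_1(v),\qquad
\|\N(du,d\partial_jv)\|_{L^2}\lesssim E_2(u)E_2(v).
\]
The same is true when there is no obstacle.
\end{proposition}

We first check that this implies Theorem \ref{local}. Let $u\in X(I)$ and
$F=\Box u$. Since $F$ need not vanish on $\partial\K$, we make an elliptic
correction, as in \cite{SS}. Let $\Phi=(1-\Delta)^{-1}F$, with Dirichlet
conditions. Then $\Phi\in L^2H^3\cap CH^2_D$ and $\Phi_t\in L^2H^2_D$, with
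norms $O(\|u\|_I)$, and
\[
\partial_t(u-\Phi)=u_t-\Phi_t,\qquad\partial_tu_t=\Delta(u-\Phi)+\Phi.
\]
By Duhamel's formula,
\begin{equation}\label{duh}
Du=(0,\nabla\Phi)+Du^\flat+\int_a^tDu^{(s)}\,ds,
\end{equation}
where the waves $u^\flat$ and $u^{(s)}$ have data $(u-\Phi,u_t)$ at time $a$ and
$(-\Phi_t,\Phi)$ at time $s$. With \eqref{energy} this proves \eqref{loc0}, and
it shows that $u\in CH^2_D\cap C^1H^1_D\cap C^2L^2$.

For \eqref{loc1}, insert \eqref{duh} and the usual Duhamel formula for $w$, and
apply Minkowski's inequality and the proposition. The term with $\Phi$ is
controlled because $\nabla\Phi\in L^2L^\infty$. For \eqref{loc2} it suffices, by
symmetry, to bound $\N(du,dw)$ for $w=v$, $v_t$ and $\partial_jv$, $1\le j\le3$.
The first two cases are covered by \eqref{loc1}. In the third, apply
$\partial_j$ to the formula \eqref{duh} for $v$ and use the second estimate of
the proposition. The only new term is $|Du||\nabla^2\Phi_v|$, where $\Phi_v$ is
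the correction for $v$, and its factors are bounded in $L^\infty L^4$ and
$L^2L^4$.

It remains to prove Proposition \ref{hom}. By density and Fatou's lemma we may
assume that the data are in the domain of every power of the Dirichlet
Laplacian. The waves are then smooth on $\R\times\overline\Ext$, with all
derivatives square integrable in $x$. Let $\nu$ be the unit normal pointing out
of $\K$.

\begin{lemma}\label{flux}
For a wave $v$,
\begin{equation}\label{trace}
\|D^2v\|_{L^2([-2,2]\times\partial\K)}\lesssim E_2(v).
\end{equation}
If $\sigma:\Ext\to[-2,2]$ is Lipschitz and $|\nabla\sigma|\le1$, then
\begin{equation}\label{fl}
\bigl\|\nabla_x\bigl(v(\sigma(x),x)\bigr)\bigr\|_{L^2}\le E_1(v),\qquad
\bigl\|\nabla_x\bigl(Dv(\sigma(x),x)\bigr)\bigr\|_{L^2}\lesssim E_2(v).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\nu$ to a smooth compactly supported field. If $w$ vanishes on
$\partial\K$, integrating $(\nu\cdot\nabla w)\Box w$ by parts over
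$[-2,2]\times\Ext$ gives Rellich's inequality
\[
\|Dw\|_{L^2([-2,2]\times\partial\K)}\lesssim
\|Dw\|_{L^\infty L^2}+\|\Box w\|_{L^2L^2}.
\]
Take $w=v$, $v_t$ and $Zv$, where $Z$ is a compactly supported vector field
tangent to $\partial\K$. The right side is $O(E_2(v))$ by \eqref{energy}. This
controls all second derivatives but the purely normal one, which is then given
by $\Delta v=v_{tt}$.

Next let $\Box w=0$. Integrating $\partial_t|Dw|^2=2\dv(w_t\nabla w)$ between
$t=0$ and $t=\sigma(x)$ yields
\begin{multline*}
\int_\Ext\bigl(|\nabla w+w_t\nabla\sigma|^2+(1-|\nabla\sigma|^2)w_t^2\bigr)
\big|_{t=\sigma(x)}\,dx\\
\le\|Dw(0,\cdot)\|_{L^2}^2
+2\int_{-2}^2\int_{\partial\K}|w_t\,\partial_\nu w|\,dS\,dt.
\end{multline*}
The last term is zero for $w=v$, and \eqref{trace} bounds it for
$w=\partial_jv$.
\end{proof}

We shall use two phases, the direct and the reflected distance:
\[
r(x,y)=|x-y|,\qquad\psi(x,y)=\min_{z\in\K}\bigl(|x-z|+|z-y|\bigr).
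\]
Since $\K$ is convex, so is $\psi$. At $y\in\Ext$ the function $\psi(x,\cdot)$
is touched from above by $|x-z|+|z-\cdot\,|$, where $z$ is a minimizer. Hence it
is locally $C^{1,1}$ in $\Ext$, and the same holds with $x$ and $y$ exchanged.
For either phase $\varphi$, the unit vectors
\[
\theta=-\nabla_x\varphi,\qquad e=\nabla_y\varphi
\]
are the initial and final directions of the path from $x$ to $y$.

Fix $x\in\Ext$. If the segment $[x,y]$ meets $\K$, then $\psi=r$ and
$e=\theta$. Otherwise we call $y$ \emph{illuminated}. In that case
$z\in\partial\K$, and the condition for a minimum, which by convexity is also
sufficient, is the law of reflection
\[
e=\theta+2\alpha\nu(z),\qquad\alpha=-\theta\cdot\nu(z)>0.
\]
In particular, with $\theta=(y-x)/r$,
\begin{equation}\label{bv}
\psi=r,\qquad\partial_\nu r=\theta\cdot\nu,\qquad
\partial_\nu\psi=|\theta\cdot\nu|\qquad\text{for a.e. }y\in\partial\K.
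\end{equation}
Let $x_0$ be the point of $\K$ nearest to $x$, and let $n=\nu(x_0)$. Let
$\Rf\xi=\xi-2(\xi\cdot n)n$; on space-time covectors, $\Rf$ acts on the spatial
part. Note that $\theta\cdot n<0$ for every direction $\theta$ from $x$ to a
point of $\K$.

\begin{lemma}\label{geom}
There are $\kappa\in(0,1/2)$ and $C$, independent of $x\in\Ext$, such that:
\begin{enumerate}
\item[(i)] for the phase $\psi$, $|\Rf e-\theta|\le4|\theta\cdot n|$;
\item[(ii)] $\displaystyle\int_{\Ext\cap\{\psi<\kappa\}}
\psi^{-2}\,|\Delta_y\psi-2/\psi|^2\,dy\le C$;
\item[(iii)] $\displaystyle\int_{\partial\K\cap\{r<\kappa\}}
|\theta-b|^{-2}\,dS(y)\le C$ whenever $|b|=1$ and $b\cdot n\ge0$.
\end{enumerate}
\end{lemma}

The proof is at the end of the section.

\begin{proof}[Proof of Proposition \ref{hom}]
Fix $(t,x)\in[0,1]\times\Ext$ and a covector $\zeta=(\zeta_0,\zeta')$. We claim
that
\begin{equation}\label{point}
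\begin{split}
|Q(Du(t,x)&,\zeta)|^2\lesssim E_2(u)^2|\zeta|^2\\
&+\sum_\pm\sum_{\varphi=r,\psi}\int_{\Ext\cap\{\varphi<\kappa\}}
|D^2u(t\mp\varphi,y)|^2\,|\zeta'\pm\zeta_0\nabla_x\varphi|^2\,dy\\
&+\sum_\pm\int_{\partial\K\cap\{r<\kappa\}}
|D^2u(t\mp r,y)|^2\,|\zeta'\pm\zeta_0\nabla_xr|^2\,dS(y).
\end{split}
\end{equation}
Granting this, take $\zeta=Dw(t,x)$ with $w=v$ or $\partial_jv$, integrate in
$(t,x)$, and substitute $t=s\pm\varphi(x,y)$. For fixed $(s,y)$ the integral in
$x$ is bounded by \eqref{fl}, with $\sigma=s\pm\min(\varphi(\cdot,y),\kappa)$.
The remaining integrals of $|D^2u(s,y)|^2$ are bounded by \eqref{energy} and
\eqref{trace}, and the proposition follows.

\emph{Step 1: the choice of cone.} The claim is invariant under time reversal,
which changes the sign of $\zeta_0$, and under $\zeta\to-\zeta$. So we may
assume that $\zeta_0\ge0$ and $\zeta'=|\zeta'|b$, where $|b|=1$ and
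$b\cdot n\ge0$. We then need only the upper signs in \eqref{point}. Put
$\mu(\theta)=|\zeta'-\zeta_0\theta|$. For unit vectors $\theta$,
\[
\mu(\theta)^2=(|\zeta'|-\zeta_0)^2+\zeta_0|\zeta'||\theta-b|^2
\ge\tfrac14|\zeta|^2|\theta-b|^2.
\]
Also $\zeta=\zeta_0(1,\theta)+(0,\zeta'-\zeta_0\theta)$ and
$Q((1,\theta),(1,\theta))=0$. Therefore
\begin{equation}\label{null}
|Q((1,\theta),\zeta)|\lesssim\mu(\theta),\qquad
|\zeta||\theta\cdot n|\le|\zeta||\theta-b|\le2\mu(\theta)
\ \text{ if }\theta\cdot n\le0.
\end{equation}

\emph{Step 2: the representation formula.} For either phase write
$[p](y)=p(t-\varphi(x,y),y)$. In Steps 2--4 derivatives are taken in $y$, so
that $[\nabla p]=\nabla[p]+[p_t]e$. If $\Box p=0$, then $|e|=1$ gives
$\dv([\nabla p]+[p_t]e)=[p_t]\Delta\varphi$, and hence
\[
\dv\Bigl(\frac{[\nabla p]+[p_t]e}{\varphi}+\frac{[p]e}{\varphi^2}\Bigr)
=\frac{\Delta\varphi-2/\varphi}{\varphi}\Bigl([p_t]+\frac{[p]}{\varphi}\Bigr).
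\]
Let $J_\varphi p$ be the field on the left multiplied by $\chi(\varphi)$, where
$\chi\in C_0^\infty((-\kappa,\kappa))$ equals one near $0$. Since
$\varphi\ge r$,
\begin{equation}\label{div}
|\dv J_\varphi p|\le k_\varphi\bigl(|[p_t]|+|\nabla[p]|+|[p]|/r\bigr),
\qquad\|k_\varphi\|_{L^2(\Ext)}\le C,
\end{equation}
with $k_\varphi$ supported where $\varphi<\kappa$. Here we used $\Delta r=2/r$
and Lemma \ref{geom}(ii).

Now take $p=Q(Du,\zeta)$ and $p^*=Q(\Rf Du,\zeta)$, with $\zeta$ and $\Rf$ held
constant. Apply the divergence theorem to $J_\psi p^*$ on $\Ext$, and to $J_rp$
on $\Ext$ minus a small ball about $x$. (For the first, exhaust $\Ext$ using
surfaces parallel to $\partial\K$; the field is bounded and locally Lipschitz,
with integrable divergence.) We obtain
\begin{equation}\label{rep}
4\pi p(t,x)=\int_\Ext(\dv J_\psi p^*-\dv J_rp)\,dy
+\int_{\partial\K}(J_\psi p^*-J_rp)\cdot\nu\,dS.
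\end{equation}
For the lower order terms, apply \eqref{fl} to $u$ with
$\sigma=t-\min(\varphi(x,\cdot),\kappa)$. Hardy's inequality and the trace
theorem then give, with norms taken where $\varphi<\kappa$,
\begin{equation}\label{lower}
\|\nabla[Du]\|_{L^2(\Ext)}+\|[Du]/r\|_{L^2(\Ext)}+\|[Du]\|_{L^4(\partial\K)}
\lesssim E_2(u).
\end{equation}

\emph{Step 3: the interior terms.} We have
$[Du_t]=[u_{tt}](1,e)+(0,\nabla[u_t])$. For the phase $r$, $e=\theta$. For the
phase $\psi$, Lemma \ref{geom}(i) and \eqref{null} give
\[
|Q((1,\Rf e),\zeta)|\lesssim\mu(\theta)+|\zeta||\theta\cdot n|
\lesssim\mu(\theta).
\]
So $[p_t]$ in the first case and $[p^*_t]$ in the second are
$O\bigl(|[u_{tt}]|\mu(\theta)+|\zeta||\nabla[u_t]|\bigr)$. By \eqref{div},
\eqref{lower} and the Schwarz inequality, the square of the first integral in
\eqref{rep} is bounded by the right side of \eqref{point}. If there is no
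obstacle, only $\dv J_rp$ occurs and the proof ends here.

\emph{Step 4: the boundary term.} By \eqref{bv} its integrand is
$\chi(r)Q(\Xi,\zeta)$, where
\[
\Xi=\frac{(\Rf-1)[\partial_\nu Du]}{r}
+\bigl(|\theta\cdot\nu|\Rf-\theta\cdot\nu\bigr)
\Bigl(\frac{[Du_t]}{r}+\frac{[Du]}{r^2}\Bigr).
\]
Since $|y-x_0|\le r$, we have $\nu=n+O(r)$. The numerator of the first term has
length $2|\nabla^2u(\nu,n)|$, and $\nabla^2u(\nu,\nu)=O(|\nabla u|)$ because
$u=\Delta u=0$ on $\partial\K$. In the second term, $Du$ and $Du_t$ are
multiples of $(0,\nu)$, and
\[
\bigl(|\theta\cdot\nu|\Rf-\theta\cdot\nu\bigr)\nu
=-\bigl(|\theta\cdot n|+\theta\cdot n\bigr)n+O(r)=O(r).
\]
Hence $|\Xi|\lesssim|[D^2u]|+|[Du]|/r$. As $1/r$ is bounded in
$L^{4/3}(\partial\K)$, the part $|[Du]|/r$ contributes $O(E_2(u)|\zeta|)$ by
\eqref{lower}. Finally $|\zeta|\le2\mu(\theta)/|\theta-b|$, so Lemma
\ref{geom}(iii) gives, with integrals over $\partial\K\cap\{r<\kappa\}$,
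\[
\Bigl(|\zeta|\int|[D^2u]|\,dS\Bigr)^2\lesssim\int|[D^2u]|^2\mu(\theta)^2\,dS.
\]
This proves \eqref{point}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{geom}]
Write $h=|x-x_0|$ and $\rho=|x-z|$. If $y$ is illuminated, convexity gives
\[
\alpha\rho=(x-z)\cdot\nu(z)\le h\le(x-z)\cdot n=|\theta\cdot n|\rho.
\]
So $|e-\theta|\le2|\theta\cdot n|$ for every $y$. Since
$|\Rf\theta-\theta|=2|\theta\cdot n|$, (i) follows.

The other two integrals vanish unless $h<\kappa$. For small $\kappa$, the part
of $\partial\K$ within distance $\kappa$ of $x$ lies in a graph
\[
x_0+\lambda\omega-\gamma(\lambda\omega)n,\qquad
0\le\lambda<\kappa,\quad\omega\perp n,\quad|\omega|=1,
\]
with $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $0<c\le\nabla^2\gamma\le C$. On it
$dS\approx\lambda\,d\lambda\,d\omega$.

In (iii) we have
\[
|\theta-b|\ge|\theta\cdot n|\ge\frac{h+\gamma}{\lambda+h+\gamma}
\ge\frac{\gamma}{\lambda+\gamma}\gtrsim\lambda.
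\]
If $|\theta-b|\le1/2$, the projections of $\theta$ and $b$ onto $n^\perp$ have
length at least $1/2$. Then $|\theta-b|\gtrsim|\omega-\omega_0|$, where
$\omega_0$ is the direction of the second projection. So (iii) follows from
$\iint(\lambda^2+|\omega-\omega_0|^2)^{-1}\lambda\,d\omega\,d\lambda\le C$.

The integrand of (ii) vanishes almost everywhere off the illuminated set. That
set is parametrized by $y=z+se(z)$, with $z\in\partial\K$, $\alpha(z)>0$ and
$s>0$, and there $\psi=\rho+s$. We recall the mirror formula of geometric
optics. Let $M$ be the Hessian of $\psi$ at $s=0$, restricted to $e^\perp$, and
let $P$ project the tangent plane at $z$ orthogonally onto $e^\perp$. The
singular values of $P$ are $1$ and $\alpha$. Differentiating
$\nabla(\psi-r)=2\alpha\nu$ along a tangent vector $\xi$, and using
$\theta\cdot\xi=e\cdot\xi$, we get
\[
(M-\rho^{-1})P\xi\cdot P\xi=2\alpha\,\xi\cdot\partial_\xi\nu.
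\]
Hence the eigenvalues $k_1\ge k_2$ of $M-\rho^{-1}$ satisfy $k_1\le C/\alpha$
and $0\le k_2\le C$. Put $m_i=1+s(\rho^{-1}+k_i)=\psi/\rho+sk_i$. As
$\nabla\psi=e$ is constant along each ray, the Hessian at $y$ is
$M(1+sM)^{-1}$, and
\[
dy=\alpha\,m_1m_2\,ds\,dS(z),\qquad
0\le\Delta\psi-\frac2\psi=\sum_{i=1}^2\frac{\rho k_i}{\psi m_i}
\le\frac{2\rho k_1}{\psi m_1}.
\]
Since $m_2\lesssim\psi/\rho$ and $m_1\ge(sk_1)^{1/2}$, the integral in (ii) is
at most a constant times
\[
\int_{\{\alpha>0,\,\rho<\kappa\}}\int_0^\infty
\frac{\rho\,ds\,dS}{(\alpha s)^{1/2}(\rho+s)^3}
=C\int_{\{\alpha>0,\,\rho<\kappa\}}\frac{dS}{\rho\,(\alpha\rho)^{1/2}}.
\]
For fixed $\omega$ we have $\alpha\rho=q(\lambda)(1+|\nabla\gamma|^2)^{-1/2}$,
where $q=h+\gamma-\lambda\partial_\lambda\gamma$. Now $q'\le-c\lambda$. So the
set where $q>0$ is an interval $[0,\lambda_0)$, on which
$q\ge c(\lambda_0^2-\lambda^2)/2$. Because $\rho\ge\lambda$, the last integral
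is bounded by a constant times
$\int_0^{\lambda_0}(\lambda_0^2-\lambda^2)^{-1/2}\,d\lambda=\pi/2$.
\end{proof}

\section{Decay Near the Obstacle}

The part of Theorem \ref{est} where $|x|\le2$ comes from a linear estimate.

\begin{proposition}\label{near}
If $u$ is as in Theorem \ref{est}, then
\begin{equation}\label{ld}
\|(1+t)D^{\le2}u\|_{L^2(t>0,\,|x|<3)}\lesssim\tn u.
\end{equation}
\end{proposition}

Before proving it, let us draw the consequence. Choose
$\eta\in C_0^\infty(\{t>-1,\ |x|<3\})$ equal to one near
$[0,1]\times\{|x|\le2\}$. For $j\ge0$ put
\[
I_j=[\max(j-1,0),j+1],\qquad a_j(u)=(1+j)\|\eta(t-j,x)u\|_{I_j}.
\]
The data of $\eta(t-j,x)u$ vanish unless $j=0$. Thus \eqref{ld} and
\eqref{compare} give $\sum a_j(u)^2\lesssim\tn u^2$. By \eqref{tube} and
\eqref{loc2}, the contribution of $\{|x|\le2\}$ to $\|Q(du,dv)\|_*^2$ is at most
\[
C\sum_ja_j(u)^2a_j(v)^2\lesssim\tn u^2\,\tn v^2.
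\]
By \eqref{loc0} and Sobolev's inequality, $(1+t)|u|\lesssim\sup_ja_j(u)\lesssim\tn u$
on the same set.

\begin{proof}[Proof of Proposition \ref{near}]
Let $F=\Box u$. Fix a smooth $\beta(x)$ that vanishes for $|x|\le1$ and equals
one for $|x|\ge2$. Let $u_0$ solve $\Box u_0=\beta F$ on $\R_+\times\R^3$, with
data $(\beta f,\beta g)$.

We first prove \eqref{ld} with $u_0$ on the left. Let $w$ be $u_0$ or one of its
first derivatives. By \eqref{compare}, which also controls the trace
$F(0,\cdot)$,
\begin{equation}\label{wdata}
\|(1+|x|)D^{\le1}w(0,\cdot)\|_{L^2}+\|\Omega^{-1}\Box w\|_{L^2(dt\,dx)}
\lesssim\tn u.
\end{equation}
Let $C_j=[j,j+1]\times\{|x|\le3\}$ and $\Lambda_j=\{|t+|x|-j|\le5\}$. By
Huygens' principle, $w=w'+w''$ on $C_j$. Here $w'$ solves the homogeneous
equation with the data of $w$ cut off smoothly to $||x|-j|\le6$, and $w''$ has
zero data and forcing $1_{\Lambda_j}\Box w$. The energy and Sobolev
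inequalities give
\[
\|w'\|_{H^1(C_j)}\lesssim\|D^{\le1}w(0,\cdot)\|_{L^2(||x|-j|\le6)}.
\]
For $W=\Omega^{-1}w''$, the same inequalities on $\E$ and \eqref{conf} give
\[
\sup_T\bigl(\|dW(T)\|_{L^2}+\|W(T)\|_{L^6}\bigr)
\lesssim\|\Omega^{-1}\Box w\|_{L^2(\Lambda_j,\,dt\,dx)}.
\]
On $C_j$ we have $|D^{\le1}w''|\lesssim\Omega^2(|dW|+(1+j)^2|W|)$. So
\eqref{cell} and H\"older's inequality yield
\[
\|w''\|_{H^1(C_j)}\lesssim(1+j)^{-1}\|\Omega^{-1}\Box w\|_{L^2(\Lambda_j,\,dt\,dx)}.
\]
Multiply the bounds for $w'$ and $w''$ by $1+j$, square, and sum using
\eqref{wdata}. This gives \eqref{ld} for $u_0$.

The difference $u_1=u-\beta u_0$ is a Dirichlet solution with data
$(1-\beta^2)(f,g)$ and forcing
\[
F_1=(1-\beta^2)F+2\nabla\beta\cdot\nabla u_0+(\Delta\beta)u_0.
\]
These are supported in $|x|\le2$, and
$\|(1+t)D^{\le1}F_1\|_{L^2}\lesssim\tn u$ by what was just shown. For $k=0,1$,
Theorem \ref{LMP} and Duhamel's formula give
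\[
\|D^{\le1}\partial_t^ku_1(t,\cdot)\|_{L^2(|x|<4)}\lesssim e^{-ct}\tn u
+\int_0^te^{-c(t-s)}\|\partial_s^kF_1(s,\cdot)\|_{L^2}\,ds.
\]
By Young's inequality, $1+t$ times the right side is $O(\tn u)$ in $L^2(dt)$.
Elliptic regularity for $\Delta u_1=\partial_t^2u_1-F_1$ supplies the spatial
second derivatives on $|x|<3$.
\end{proof}

\section{Away from the Obstacle: End of Proof of Theorem \ref{est}}

For a function $U$ on $[0,\pi)\times S^3$ with $(\Box_\E+1)U=G$, let
\begin{gather*}
\mathcal E_k(U)=\|U(0)\|_{H^k}+\|\partial_TU(0)\|_{H^{k-1}},\\
\|U\|_\E=\mathcal E_2(U)
+\int_0^\pi\bigl(\|G(T)\|_{L^2}+\delta^2\|dG(T)\|_{L^2}\bigr)\,dT.
\end{gather*}
We call $U$ \emph{free} if $G=0$. In that case the norms in $\mathcal E_k(U)$
are comparable at all times.

\begin{proposition}\label{cyl}
We have $\delta|U|\lesssim\|U\|_\E$ and, in the measure of $\E$,
\[
\|\cQ(U,V)\|_{L^2(\Dia)}+\|\delta^2d\cQ(U,V)\|_{L^2(\Dia)}
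\lesssim\|U\|_\E\|V\|_\E.
\]
\end{proposition}

\begin{proof}
Suppose first that $U$ and $V$ are free. Then
\begin{equation}\label{sphere}
\|\N_\E(dU,dV)\|_{L^2([0,\pi]\times S^3)}\lesssim\mathcal E_2(U)\mathcal E_1(V).
\end{equation}
Indeed, $\Omega U$ and $\Omega V$ solve the Minkowski wave equation, and on
$\{0<t<1,\ |x|<1\}$
\[
\N_\E(dU,dV)\lesssim\N(d(\Omega U),d(\Omega V))+|U||dV|+|dU||V|+|U||V|.
\]
Cut off the Minkowski data outside $|x|\le2$. The boundaryless case of
Proposition \ref{hom} and Sobolev's inequality then give the bound on this open
set. Finitely many of its images under rotations of $S^3$ and translations in
$T$ cover $[0,\pi]\times S^3$, and \eqref{sphere} follows.

Agmon's inequality, Sobolev's inequality and interpolation give, for each $T$,
\[
\|U\|_{L^\infty}+\|dU\|_{L^3}\lesssim\bigl(\mathcal E_1(U)\mathcal E_2(U)\bigr)^{1/2},
\qquad\|U\|_{L^3}\lesssim\mathcal E_1(U),
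\]
and $\|V\|_{L^6}+\|dV\|_{L^2}\lesssim\mathcal E_1(V)$. Since
$\delta\le\pi-S$ for $T\ge S$, we conclude that on $[S,\pi)\times S^3$
\begin{equation}\label{freeB}
\delta|U|\lesssim A,\qquad\|\B(U,V)\|_{L^2}\lesssim A\,\mathcal E_1(V),\qquad
A=\mathcal E_1(U)+(\pi-S)^2\mathcal E_2(U).
\end{equation}

In general, Duhamel's formula writes $(U,dU)$ as a superposition of free
solutions: one with the data of $U$, and for each $S$ one that has data
$(0,G(S))$ at $T=S$ and is restricted to $T\ge S$. The corresponding numbers $A$
have total integral $O(\|U\|_\E)$. This proves the pointwise bound. Expand $V$
in the same way, and also $\Gamma V$, which has forcing $\Gamma(\Box_\E+1)V$ and
satisfies $\mathcal E_1(\Gamma V)\lesssim\|V\|_\E$. Minkowski's inequality,
\eqref{freeB} and $\delta\le\pi-S$ give
\[
\|\B(U,V)\|_{L^2}+\|\delta^2\B(U,\Gamma V)\|_{L^2}\lesssim\|U\|_\E\|V\|_\E.
\]
Lemma \ref{transform} completes the proof.
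\end{proof}

We can now treat $|x|\ge2$, where $u=\beta u$. With $u_0$ as in Section 4,
\[
\Box(\beta u-u_0)=H,\qquad H=-2\nabla\beta\cdot\nabla u-(\Delta\beta)u,
\]
on $\R_+\times\R^3$, with zero data. Take a smooth partition of unity
$\sum_j\chi_0(t-j)=1$ with $\chi_0$ supported in $(-1,1)$. For $j\ge0$ let $w_j$
have zero data and forcing $\chi_0(t-j)H$. Then $\beta u=u_0+\sum w_j$, and we
claim that
\begin{equation}\label{pieces}
\|\Omega^{-1}u_0\|_\E^2+\sum_j\|\Omega^{-1}w_j\|_\E^2\lesssim\tn u^2.
\end{equation}
Here each function is continued from $\Dia$ to $[0,\pi)\times S^3$ by extending
its forcing term and solving the equation. This does not change it on $\Dia$.

For $w_j$ we extend the forcing by zero. By \eqref{cell}, the Schwarz
inequality in $T$, and \eqref{tube},
\[
\|\Omega^{-1}w_j\|_\E\lesssim(1+j)^{-1}\|\chi_0(t-j)H\|_*
\lesssim(1+j)\|\chi_0(t-j)H\|_{H^1}.
\]
Proposition \ref{near} bounds the sum of the squares. For $u_0$ we extend
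$G=\Omega^{-3}\beta F$ by reflection. In polar coordinates on $S^3$, set
\[
G(T,R,\omega)=\chi\bigl((R-\delta)/\sin\delta\bigr)\,G(T,2\delta-R,\omega),
\qquad R>\delta,
\]
with $\chi$ as in Section 3. On the support of the cutoff, the differential of
the reflection and its inverse are bounded. Differentiating the cutoff costs a
factor $1/\sin\delta$. For $\delta\le\pi/2$ the weight $\delta^2$ absorbs it.
For $\delta\ge\pi/2$ it is absorbed by Hardy's inequality at the south pole,
$\|G/(\pi-R)\|_{L^2(R<\delta)}\lesssim\|G\|_{H^1(R<\delta)}$. So the extension
satisfies $\|G\|_{L^2}+\|\delta^2dG\|_{L^2}\lesssim\|F\|_*$, and \eqref{conf}
gives $\|\Omega^{-1}u_0\|_\E\lesssim\tn u$. This proves \eqref{pieces}.

By Huygens' principle $w_j$ is supported where $|t-|x|-j|\le3$. Hence at most
eight terms of $u_0+\sum w_j$ are present at any point. Decompose $\beta v$
likewise. By this bounded overlap, $\|Q(d(\beta u),d(\beta v))\|_*^2$ is at most
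a constant times the sum of the same quantity over all pairs of pieces.
Proposition \ref{cyl} and \eqref{pieces} now give
\[
\|Q(d(\beta u),d(\beta v))\|_*\lesssim\tn u\,\tn v,\qquad
|\beta u|\lesssim\Omega\delta^{-1}\tn u.
\]
Finally $(1+t)\Omega=\Omega+\sin T\lesssim\delta$. Together with Section 4, this
proves Theorem \ref{est}. \qed

\section{Solutions in $H^2$: Proof of Theorem \ref{main}}

Given $F$ with $\|F\|_*\le\varepsilon_0$, let $u_F$ be the Dirichlet solution
with data $(f,g)$ and forcing $F$, and put $\mathcal TF=Q(du_F,du_F)$. By
Theorem \ref{est} and bilinearity,
\[
\|\mathcal TF\|_*\le C\varepsilon_0^2,\qquad
\|\mathcal TF-\mathcal TF'\|_*\le C\varepsilon_0\|F-F'\|_*.
\]
For small $\varepsilon_0$ the map $\mathcal T$ therefore has a fixed point $F$.
Then $u=u_F$ solves \eqref{eq} and $\tn u\le2\varepsilon_0$. Theorem \ref{est}
gives \eqref{decay}, and \eqref{compare} and \eqref{loc0} give \eqref{class}.

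Any solution satisfying \eqref{class} belongs to $X([0,\tau])$ for every $\tau$.
So uniqueness follows by applying the next lemma to the difference of two
solutions. For systems, $\N$ is summed over pairs of components.

\begin{lemma}\label{unique}
Let $I=[0,\tau]$, $u,\tilde u\in X(I)$ and
$\Lambda=\{(t,x)\in I\times\Ext:\ t+|x|<\ell\}$. Suppose that $w$ is a Dirichlet
solution whose data vanish for $|x|<\ell$, and that
$|\Box w|\lesssim\N(du,dw)+\N(d\tilde u,dw)$ in $\Lambda$. Then $w=0$ in
$\Lambda$.
\end{lemma}

\begin{proof}
Let $G=1_\Lambda\Box w$. By finite propagation speed, $w$ agrees on
$\Lambda\cap\{t<s\}$ with the Dirichlet solution that has zero data and forcing
$1_{t<s}G$. So \eqref{loc1} gives
$\|G\|_{L^2(t<s)}\le C_1\|G\|_{L^1L^2(t<s)}$ for all $s\le\tau$. By the Schwarz
inequality, $G$ vanishes on successive time intervals of length $(2C_1)^{-2}$.
\end{proof}

\section{Smooth Solutions: Proof of Theorem \ref{smooth}}

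Here we follow the argument of \cite{KSS}. Multiplying the data by a cutoff
$\chi(|x|/\ell)$, with $\ell$ large, changes their norm by a bounded factor. By
Lemma \ref{unique} it does not change the solution on a given compact set. So we
may assume that the data have compact support, and then every $f_k$ is in
$H^2_D$. By \eqref{compare}, $\|D^{\le1}\Box u\|_{L^1L^2}\lesssim\varepsilon_0$.
The energy inequality for $u$ and $u_t$, with the elliptic estimate, shows that
$\|u\|_I\lesssim\varepsilon_0$ on every interval $I$ of length one.

Let $I=[0,1]$. We show by induction that $\partial_t^ku\in X(I)$. Suppose this
holds for all orders below $k\ge1$. Then $v=\partial_t^ku$ is a Dirichlet
solution with data $(f_k,f_{k+1})$, and
\[
\Box v=Q(du,dv)+Q(dv,du)+F_k,\qquad
F_k=\sum_{0<j<k}\binom kjQ(d\partial_t^ju,d\partial_t^{k-j}u).
\]
By \eqref{loc2}, $F_k\in H^1(I\times\Ext)$. Since $\|u\|_I$ is small,
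\eqref{loc2} and the contraction principle, applied to
$\Box v\in H^1(I\times\Ext)$, produce a solution of this linear problem in
$X(I)$. The smallness required does not depend on $k$. By Lemma \ref{unique}
this solution is $v$, which completes the induction. In particular
$\partial_t^ku(1,\cdot)\in H^2_D$ for all $k$, and the argument can be repeated
on $[1,2]$, $[2,3]$, and so on.

Thus $u\in C^\infty([0,\infty);H^2_D)$, and
$Q(du,du)\in C^\infty([0,\infty);H^1)$ by \eqref{loc2}. Elliptic regularity for
$\Delta u=u_{tt}-Q(du,du)$ gives $u\in C^\infty([0,\infty);H^3)$. Since
$H^m(\Ext)$ is an algebra for $m\ge2$, iteration gives every $H^m$, so $u$ is
smooth. Lastly, the difference $w$ of two smooth solutions satisfies
$|\Box w|\le C|Dw|$ on each backward cone, and so it vanishes by the energy
inequality. \qed

\end{document}
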